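\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\cf}{C_{\rm F}}
\newcommand{\ca}{C_{\rm A}}
\newcommand{\tf}{T_{\rm F}}
\newcommand{\gc}{\Gamma_{\rm c}}
\newcommand{\ac}{a_{\rm c}}
\newcommand{\SD}{S_{\rm D}}
\newcommand{\Ssh}{S_{\rm sh}}
\newcommand{\nB}{n_{\rm B}}
\newcommand{\nF}{n_{\rm F}}
\newcommand{\de}{{\rm d}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\order}[1]{{\cal O}\left(#1\right)}

\title{Mass and soft logarithms in heavy-flavour production\\ at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near its endpoint, the energy spectrum of a heavy quark contains both mass and soft logarithms.
Their consistent resummation in the massive and massless schemes has been achieved at NLL$'$
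accuracy. In both schemes, soft radiation around the measured quark is described by the soft
fragmentation function, which is known to two loops. In this paper we determine it at three loops.
We show that, at the conformal point of QCD and to all orders, its ratio to the shape function of
heavy-quark decays equals the circular Wilson loop times $\exp(-\pi^2\Gamma_{\rm cusp})$.
We compute this loop at three loops and obtain the four-dimensional ratio in closed form.
The resummation of the spectrum then reaches N$^3$LL$'$ accuracy in both limits, and N$^3$LL
in the transition between them. In the massless limit one overall three-loop constant, due to closed
heavy-quark loops, is left undetermined.
\end{abstract}

\section{Introduction}\label{sec:intro}

Energy spectra of bottom and charm quarks enter studies of Higgs and top decays and the extraction
of heavy-hadron fragmentation functions. They are peaked close to the kinematic endpoint, where
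perturbation theory has to deal with two kinds of large logarithms: those of the ratio
$\xi=m^2/q^2$ between the quark mass and the hard scale, and those of the distance $1-x$ from the
endpoint.

Two frameworks are in use. The massless scheme resums mass logarithms through the evolution of a
perturbative fragmentation function~\cite{Mele,MM,PFF26}. Soft resummation in this scheme is
available at next-to-leading logarithmic (NLL) accuracy~\cite{CC} and beyond~\cite{FFKM,NNLL}.
The massive scheme keeps the mass in the matrix elements and has its own soft
resummation~\cite{Gaggero}. The two results have different logarithmic structures, because the
limits $x\to1$ and $\xi\to0$ do not commute. Ghira, Marzani and Ridolfi~\cite{GMR} traced this to
the mass of the recoiling quark and joined the two resummations at NLL. One-loop constants (NLL$'$)
were added in Ref.~\cite{GMM}. Related work can be found in Refs.~\cite{AF,Bason}.

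Most of the functions needed to go much further are now known at three loops. The exception is the
soft fragmentation function $\SD$, which describes radiation around the measured quark and appears
in both schemes. It was argued to coincide with the shape function $\Ssh$ of inclusive heavy-quark
decays~\cite{Gardi,Neubert}, which is known at three loops~\cite{BN,BLSsoft}. However, the two were
found to differ at two loops by a constant $4\pi^2\cf\ca$~\cite{FPY,WXYZ}. To our knowledge, neither
the all-order form of this difference nor its three-loop value is known.

The goal of this paper is to provide both. We show that in $d=4-2\ep$ dimensions, at the value of
$\ep$ for which the $\beta$ function vanishes,
\begin{equation}\label{eq:intro}
\SD=\Ssh\,W\,e^{-\pi^2\gc},
\end{equation}
where $W$ is the expectation value of a circular Wilson loop and $\gc$ is the light-like cusp
anomalous dimension. We then compute $W$ at three loops and return to four dimensions. The outcome
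is Eq.~(\ref{eq:r3}). It takes the resummation of Ref.~\cite{GMR} to N$^3$LL$'$ on both sides of the
transition at $1-x\sim\xi$, with the qualification stated in the abstract.

Several of our tools are borrowed. The use of the conformal point to constrain QCD follows
Refs.~\cite{BM,Vladimirov,Bridge}, and the treatment of null infinity follows Ref.~\cite{HM}.
That a Wilson loop acquires a universal factor when one of its points is brought in from infinity
was observed by Drukker and Gross~\cite{DG}. We rely on two standard properties of perturbation
theory, which we do not rederive: leading-power factorisation, and conformal invariance of
gauge-invariant quantities at the zero of the $\beta$ function.

In Sect.~\ref{sec:fact} we review the factorisation of the spectrum. We derive Eq.~(\ref{eq:intro})
in Sect.~\ref{sec:cross} and compute the circular loop in Sect.~\ref{sec:circle}. Our results are
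presented in Sect.~\ref{sec:results}, and other processes are discussed in Sect.~\ref{sec:other}.
We conclude in Sect.~\ref{sec:concl}. Three auxiliary calculations are given in the appendices.

\section{Heavy-flavour pair production near the endpoint}\label{sec:fact}

We consider the decay $H(q)\to b(p_1)+\bar b+X$ and the Mellin moments $\widetilde\Gamma(N,\xi)$ of
the normalised spectrum in $x=2p_1\cdot q/q^2$. We set $\bar N=Ne^{\gamma_{\rm E}}$ and
$a=\as/(4\pi)$, in the $\overline{\rm MS}$ scheme. With $n_l$ light flavours,
\begin{align}
\frac{\de a}{\de\log\mu}&=-2a\left(\ep+\beta_0a+\beta_1a^2+\dots\right),
&\beta_0&=\tfrac{11}{3}\ca-\tfrac43\tf n_l,\\
\gc&=4\cf\,a\left(1+k_1a+\dots\right),
&k_1&=\left(\tfrac{67}{9}-2\zeta_2\right)\ca-\tfrac{20}{9}\tf n_l .\label{eq:k1}
\end{align}
By N$^k$LL$'$ we mean that $\gc$ and the $\beta$ function are kept at $k+1$ loops, and all other
anomalous dimensions and all boundary terms at $k$ loops. At N$^k$LL the boundary terms are kept at
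$k-1$ loops.

\subsection{Factorisation in the massless and massive schemes}

This subsection assembles known results~\cite{Neubert,FFKM,FMPY,HPS,HLS}. At leading power in $1/N$
and $\xi$, and for any value of $\bar N\xi$,
\begin{equation}\label{eq:fact}
\widetilde\Gamma(N,\xi)={\cal H}(q^2,\mu)\;J_m\!\left(\frac{q^2}{\bar N},m,\mu\right)
M(\bar N,m,\mu)\;\SD\!\left(\frac{m}{\bar N},\mu\right).
\end{equation}
Here ${\cal H}$ is the squared massless form factor. The product $M\SD$ is the large-$N$ limit of
the perturbative fragmentation function, with $M$ collecting the physics at the scale $m$. The
function $J_m$ describes the recoil. It is the Laplace transform of the inclusive jet function of a
massive quark, in the ``universal'' definition of Ref.~\cite{HLS}, and it has the limits
\begin{equation}\label{eq:limits}
J_m\to J\!\left(\frac{q^2}{\bar N},\mu\right)\quad(\bar N\xi\ll1),\qquad
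J_m\to\bar M(\bar N\xi,m,\mu)\,B\!\left(\frac{q^2}{m\bar N},\mu\right)\quad(\bar N\xi\gg1).
\end{equation}
The first limit gives the massless scheme, with $J$ the massless jet function. The second gives the
massive scheme at small $\xi$, with $B$ the jet function of heavy-quark effective theory (HQET).

In the second limit, ${\cal H}M\bar M$ is the squared massive form factor with its infrared poles
subtracted. It does not depend on $N$, and therefore
\begin{equation}\label{eq:M}
M=M_0\,\bar N^{-\gamma_M},\qquad\bar M=\bar M_0\,(\bar N\xi)^{\gamma_M},
\end{equation}
where $M_0$, $\bar M_0$ and $\gamma_M$ depend only on $m$ and $\mu$. Without closed $b$ loops one
has $\gamma_M=0$ and $M_0=\bar M_0$.

The functions ${\cal H}$~\cite{GK}, $J$~\cite{BLSjet} and $B$~\cite{Clavero} are known at three
loops, and $\gc$ at four~\cite{HKM}. The high-energy limit of the three-loop massive form
factor~\cite{Fael} gives $\gamma_M$ and $M_0\bar M_0$. The full function $J_m$, and with it
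$\bar M_0$, is known at two loops~\cite{HLS}.

\subsection{The soft fragmentation function}

Let $Y_v$ be a Wilson line along the heavy-quark velocity $v$, and $Y_n$ an outgoing light-like
line. Consider
\begin{equation}\label{eq:Sdef}
S=\frac1{N_c}\sum_{X,\,\rm colours}\left|\langle X|{\rm T}\,[Y_n^\dagger Y_v]|0\rangle\right|^2
\exp\left(-\nu\,\frac{n\cdot P_X}{n\cdot v}\right).
\end{equation}
If $Y_v$ is outgoing this is $\SD$, with $\nu=N/m$. If it is incoming this is the Laplace transform
of the partonic shape function $\Ssh$. The natural scale $\mu_s=e^{-\gamma_{\rm E}}/\nu=m/\bar N$
lies below $m$, so only the $n_l=4$ light flavours are active. Our object of study is
\begin{equation}
R=\log\frac{\SD}{\Ssh}.
\end{equation}
Tree-level eikonal currents are the same in the two cases. Hence $R$ vanishes at one loop for any
$\ep$.

\section{Crossing the heavy quark}\label{sec:cross}

For a given coupling, the $\beta$ function vanishes at
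\begin{equation}
\ep=\ep_*(a)=-\beta_0a-\beta_1a^2-\dots
\end{equation}
At this point QCD is conformal order by order~\cite{BM}. Renormalised quantities are understood with
their $\ep$ dependence retained. Minimally subtracted anomalous dimensions do not depend on $\ep$.
The circular loop $W=\langle\tr{\rm P}\exp i\oint A\rangle/N_c$, where the coupling is absorbed in
$A$, does not depend on its radius.

The light-like line in Eq.~(\ref{eq:Sdef}) has anomalous conformal properties. We therefore cross
the heavy quark in a process without such a line, and extract the soft functions afterwards.

\subsection{Outgoing and incoming heavy quarks on the cylinder}

Let $O_\alpha$ be the heavy-light current of HQET with the heavy-quark spin stripped off. It is a
light-quark field, with Dirac index $\alpha$, at the end of a static Wilson line. It can create a
heavy quark or annihilate a heavy antiquark. We define the distributions of the total momentum of
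the light particles in the two cases,
\begin{align}
\rho_{\rm out}(P)&=\sum_{\alpha,X,\,\rm colours}|\langle X,Q_v|O_\alpha(0)|0\rangle|^2\,
\delta^d(P-P_X),\nonumber\\
\rho_{\rm in}(P)&=\sum_{\alpha,X,\,\rm colours}|\langle X|O_\alpha(0)|\bar Q_v\rangle|^2\,
\delta^d(P-P_X).
\end{align}
Both depend only on $v\cdot P$ and $P^2$. We now show that, at $\ep=\ep_*$,
\begin{equation}\label{eq:rho}
\rho_{\rm out}(P)=W\,\rho_{\rm in}(P).
\end{equation}

In the rest frame of $v$, we map Minkowski space into the cylinder $\mathbb R\times S^{d-1}$ by
\begin{equation}
t\pm r=t_0\tan\frac{\tau\pm\theta}{2}.
\end{equation}
The static source sits at the north pole, $\theta=0$. Spatial infinity is the point
$(\tau,\theta)=(0,\pi)$. Future null infinity is the surface $\tau+\theta=\pi$, which ends at
time-like infinity, $(\pi,0)$. In Euclidean signature, the half-space $t_{\rm E}<0$ becomes the
half-cylinder $\tau_{\rm E}<0$, and the point $t_{\rm E}=-t_0$ of the time axis goes to
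$\tau_{\rm E}=-\infty$. The part of the axis above this point goes to the north pole, and the part
below it to the south pole.

The operator $O_\alpha$ has the lowest dimension $\Delta_O$ among those with its quantum numbers, so
it is primary. Inserted at $\tau_{\rm E}=-\infty$, it creates a state $|O_\alpha;{\rm N}\rangle$ or
$|O_\alpha;{\rm S}\rangle$, according to the pole occupied by the line. Both are eigenstates of the
cylinder Hamiltonian with energy $\Delta_O$. A rotation that exchanges the poles maps one multiplet
to the other and acts unitarily on $\alpha$.

Let $P^0$ be the Minkowski Hamiltonian. The state $e^{-t_0P^0}O_\alpha(0)|0\rangle$ is prepared by
placing $O_\alpha$ at $t_{\rm E}=-t_0$, with the line running up to $t_{\rm E}=0$. For the state
$e^{-t_0P^0}O_\alpha(0)|\bar Q_v\rangle$ the line runs down to $-\infty$ instead. Thus
\begin{align}
e^{-t_0P^0}O_\alpha(0)|0\rangle&\;\mapsto\;(2t_0)^{-\Delta_O}\,|O_\alpha;{\rm N}\rangle,
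\nonumber\\
e^{-t_0P^0}O_\alpha(0)|\bar Q_v\rangle&\;\mapsto\;W^{-1/2}\,(2t_0)^{-\Delta_O}\,
|O_\alpha;{\rm S}\rangle.\label{eq:states}
\end{align}
The factor $W^{-1/2}$ comes from the normalisation of the incoming heavy antiquark. The path
integral without $O_\alpha$ prepares $|\bar Q_v\rangle$ together with a spectator source at spatial
infinity, which carries the open colour index. The norm of this state is a line closed into a great
circle, that is $N_cW$. Flat-space perturbation theory normalises the same colour sum to $N_c$. The
spectator has no other effect: by the operator expansion on the line, moving it to a finite
distance $\Lambda$ changes normalised matrix elements only by powers of $t_0/\Lambda$.

It remains to compare the two measurements. In the incoming case, $P_X$ is the momentum on the slice
$\tau=0$, where the only source sits at spatial infinity. In the outgoing case, $P_X$ is the
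momentum flux through future null infinity. This surface is also the past null infinity of the next
Minkowski patch of the cylinder, which is centred at $(\pi,\pi)$. That patch contains no source, and
the heavy quark touches it only at its spatial infinity, the point $(\pi,0)$. By momentum
conservation, $P_X$ is the momentum of the new patch on the slice $\tau=\pi$. On this slice the state
is $e^{-i\pi\Delta_O}|O_\alpha;{\rm N}\rangle$.

A translation of $\tau$ by $\pi$, followed by the rotation that exchanges the poles, therefore turns
the outgoing problem into the incoming one. The phase, the rotation of $\alpha$ and the orientation
of $\vec P$ drop out of the distributions. Eq.~(\ref{eq:states}) then gives
$e^{-2t_0v\cdot P}\rho_{\rm out}=We^{-2t_0v\cdot P}\rho_{\rm in}$, which is Eq.~(\ref{eq:rho}).

\subsection{The ratio of the soft functions}

For $P^2\ll E^2$, with $E=v\cdot P$, the light particles form a jet. The Laplace transforms of the
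two distributions in $P^2$ factorise in the usual way~\cite{KS}. Up to a common kinematic factor,
\begin{equation}\label{eq:rhofact}
\widetilde\rho_{\rm in}=|C(E)|^2\,J\,\Ssh,\qquad
\widetilde\rho_{\rm out}=|C(-E-i0)|^2\,J\,\SD .
\end{equation}
The inclusive jet function $J$ is the same in both, and we have used charge conjugation in $\Ssh$.
The coefficient $C$ is the on-shell form factor of $O_\alpha$. It is real for $E>0$ and obeys
\begin{equation}
\frac{\de\log C}{\de\log\mu}=-\gc L+\gamma_C,\qquad L=\log\frac{\mu}{2E},
\end{equation}
with $\gamma_C$ real. Its renormalisation factor changes only by a phase under $L\to L+i\pi$.
Hence $\SD$ and $\Ssh$ are renormalised in the same way, and $R$ is finite and independent of $\mu$.

At $\ep=\ep_*$ the coupling does not run, so
$\log C=-\frac12\gc L^2+\gamma_CL+\text{const}$. It follows that
$|C(-E-i0)|^2=e^{\pi^2\gc}\,C(E)^2$. Inserting Eq.~(\ref{eq:rhofact}) in Eq.~(\ref{eq:rho}) we
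obtain, to all orders,
\begin{equation}\label{eq:master}
R\big|_{\ep=\ep_*}=X,\qquad X\equiv\log W-\pi^2\gc .
\end{equation}

\subsection{Back to four dimensions}

At $\mu=\mu_s$ we write $R=r_2(\ep)\,a^2+r_3(\ep)\,a^3+\dots$, with coefficients that are regular at
$\ep=0$. Expanding Eq.~(\ref{eq:master}), with $X=X_2a^2+X_3a^3+\dots$, we find
\begin{equation}\label{eq:back}
r_2(0)=X_2,\qquad r_3(0)=X_3+\beta_0\,r_2'(0).
\end{equation}
The two-loop coefficient comes only from the one-loop soft current. We compute it in
App.~\ref{app:twoloop}, without using conformal symmetry:
\begin{equation}\label{eq:r2}
r_2(\ep)=4\pi^2\cf\ca\left[1+(2\zeta_3-4)\,\ep+\order{\ep^2}\right].
\end{equation}
The leading term is the constant of Refs.~\cite{FPY,WXYZ}. We are left with the calculation of
$X_3$.

\section{The circular Wilson loop at three loops}\label{sec:circle}

In this section $x$ and $x_i$ denote Euclidean positions. We consider a gauge theory with general
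vector-like matter. Let $\nB$ and $\nF$ be the numbers of real scalar and fermionic states, weighted
by their Dynkin indices. In QCD $\nB=0$ and $\nF=4\tf n_l$. In ${\cal N}=4$ super Yang-Mills theory
$\nB=6\ca$ and $\nF=8\ca$. The matter part of $\beta_0$ is $-(\nB+2\nF)/6$.

\subsection{Colour structure}

A scale-invariant gluon propagator is gauge-equivalent to
\begin{equation}\label{eq:prop}
\langle A^a_\mu(x)A^b_\nu(0)\rangle=\kappa\,\delta^{ab}\,\frac{\delta_{\mu\nu}}{x^2}.
\end{equation}
Its exchange contributes $\cf\kappa$ to $\gc$ and $\pi^2\cf\kappa$ to $\log W$. It therefore drops
out of $X$.

By non-abelian exponentiation~\cite{Gatheral}, $X$ is linear in $\cf$ through three loops. Its terms
without a factor of $\ca$ are those of an abelian theory, where at this order they come from the
exchange of one dressed propagator. These terms vanish by the remark above. They include all
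dependence on Yukawa couplings and on the Casimirs of the matter representations, while scalar
self-couplings do not contribute at this order. In terms of $\ac=\gc/(4\cf)$ we thus have
\begin{equation}\label{eq:ansatz}
X=4\pi^2\cf\ca\,\ac^2\left[1+\ac\left(\eta_{\rm A}\ca+\eta_{\rm B}\nB+\eta_{\rm F}\nF\right)
+\order{\ac^2}\right],
\end{equation}
with three numbers $\eta_i$ to be found. The leading coefficient is $r_2(0)$, and it will be
recovered independently in Sect.~\ref{sec:gluonic}.

\subsection{Dependence on the matter content}\label{sec:matter}

We obtain $\eta_{\rm B}$ and $\eta_{\rm F}$ from the limit of many matter fields at fixed $\ep_*$.
In this limit $\kappa=4\ac$ is small. The effective action of the gluon is the one-loop matter
determinant, and we choose the gauge in which the leading propagator is Eq.~(\ref{eq:prop}). The
leading three-point function is
\begin{equation}
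\langle A^a(x_1)A^b(x_2)A^c(x_3)\rangle=\kappa^2f^{abc}\,G(x_1,x_2,x_3),
\end{equation}
where $G$ is a one-form in each of its arguments.

We compare this theory with four-dimensional Yang-Mills theory at the same $\kappa$. A similar
comparison shows a universal matter dependence in the three-loop angle-dependent cusp anomalous
dimension~\cite{GHKM}; for $X$ we will find a correction to universality. All correlators are built
from $\delta_{\mu\nu}$ and the $x_{ij}=x_i-x_j$, so we can regard both theories as defined in a common
space of large dimension $D$. At order $\kappa^2$, ladder diagrams are the same in the two theories.
For any contour, the difference is
\begin{equation}\label{eq:dW}
\delta\log W=\tfrac12\cf\ca\kappa^2\int_{1>2>3}\delta G+\text{one-gluon exchange},
\end{equation}
where the integral is path-ordered. A change in the regularisation of coincident points renormalises
$\oint A$, and so affects only the last term.

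\paragraph{The form of $\delta G$.}
Consider three field strengths inserted in a Wilson loop. At order $\kappa^2$ this gauge-invariant
correlator consists of $\de_1\de_2\de_3G$ and of terms with two propagators, which are common to
both theories. Hence $\de_1\de_2\de_3\,\delta G$ is a conformally covariant three-point function of
closed two-forms of dimension two. It is totally antisymmetric because it multiplies $f^{abc}$.

Such functions correspond to invariants of the group $O(D-1)$ that fixes the three
points~\cite{spinning}. Each two-form splits into a vector $E_i$ and a two-form $B_i$. The invariants
are $\tr B_1B_2B_3$ and the three products $E_iB_kE_j$, so cyclic symmetry leaves two coefficients.
The first invariant alone is not closed. Indeed, place constant two-forms $f$ and $g$ at $x_1=0$ and
$x_2=\infty$, and let $n=x_3/|x_3|$. On the unit sphere the invariant is the two-form
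$[f,g]+fn\wedge gn$, whose second term has a non-zero exterior derivative. There is therefore at
most one solution.

A solution is easily written down. Let
\begin{equation}
\ell_{ij}=\log x_{ij}^2,\qquad V_1=\de_1(\ell_{12}-\ell_{13})\quad\text{and cyclic}.
\end{equation}
The product $V_1V_2V_3$ is conformally invariant and antisymmetric, and Eq.~(\ref{eq:far}) below
shows that its triple exterior derivative is not zero. Thus
$\de_1\de_2\de_3(\delta G-c\,V_1V_2V_3)=0$ for some constant $c$. For large $D$ the singularities are
integrable, so no contact terms arise and the equation also holds in momentum space. It follows that
\begin{equation}\label{eq:dG}
\delta G\simeq c\,V_1V_2V_3,
\end{equation}
where $\simeq$ denotes equality up to terms that are exact in one of the points. In a path-ordered
integral, an exact term leaves only end-point contributions, which have the form of a one-gluon
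exchange.

\paragraph{Planar contours.}
Let the contour lie in a plane with complex coordinate $z$. The holomorphic parts $v_i$ of the $V_i$
satisfy
\begin{equation}
v_2v_3=\de_2\de_3\log z_{23},\qquad v_1v_2v_3=-\Theta,\qquad
\Theta\equiv\frac{\de z_1\de z_2\de z_3}{z_{12}z_{23}z_{31}} .
\end{equation}
Writing $V_i=v_i+\bar v_i$, we find
\begin{equation}
V_1V_2V_3-\sum_{\rm cyclic}V_1\,\de_2\de_3\ell_{23}=4\operatorname{Re}\Theta .
\end{equation}
The subtracted terms are exact, so $\delta G$ can be replaced by $4c\operatorname{Re}\Theta$.

We regulate the integral of $\Theta$ by keeping the points at least an arc length $\delta$ apart.
Since $\Theta$ is closed, a deformation of a simple contour changes the integral only through
boundary terms at $z_1\to z_2$. These are proportional to $\int\de z_3/z_{23}^2$ around the contour,
which is a pure $1/\delta$ term up to $\order{\delta}$. The region where all three points meet
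gives only the perimeter. Apart from this linear divergence, the integral is the same for all smooth
simple contours.

On the unit circle $\Theta=-\de\phi_1\de\phi_2\de\phi_3/|z_{12}z_{23}z_{31}|$. One integration is
trivial by rotation invariance and a second one is elementary. The finite part is
\begin{equation}
\int_{1>2>3}\Theta=-\frac{\pi}{3}\int_0^{2\pi}\frac{\de\phi}{\sin^2(\phi/2)}\,
\log\frac{\sin(\phi/2)}{\sin(\delta/2)}=\frac{2\pi^2}{3}.
\end{equation}
This term is scale invariant, so the remaining one-gluon exchange in Eq.~(\ref{eq:dW}) must be scale
invariant too, and it drops out of $X$. A cusp can be approximated by smooth planar contours, so a
shape-independent term does not contribute to $\gc$. We conclude that
\begin{equation}\label{eq:dX}
\delta X=\frac{4\pi^2}{3}\,c\,\cf\ca\kappa^2 .
\end{equation}

\paragraph{The constant $c$.}
We send $x_3$ to infinity and set $x=x_{12}$ and $y=x_3/x_3^2$. The third gluon then acts as a
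constant background field $\bar F_{\mu\nu}=2\kappa\,(y_\mu\de y_\nu-y_\nu\de y_\mu)$, and
\begin{align}
V_1V_2V_3&\to-8\,(x\cdot\de y)\left[\frac{x_\mu x_\nu}{x^4}
+\frac{y_\mu x_\nu-x_\mu y_\nu}{x^2}\right]\de x_1^\mu\de x_2^\nu\nonumber\\
&\simeq\frac{2}{\kappa}\,\bar F_{\mu\nu}\log x^2\;\de x_1^\mu\de x_2^\nu .\label{eq:far}
\end{align}
We have used $y_\mu\,(x\cdot\de y)\simeq\bar F_{\mu\rho}x_\rho/(4\kappa)$ and
$(\bar Fx)_\mu x_\nu/x^2\simeq-\frac12\bar F_{\mu\nu}\log x^2$.

Up to gradients, the propagator of the quantum field $\hat A$ in such a background is
\begin{equation}\label{eq:sigma}
\langle\hat A^a_\mu(x)\hat A^b_\nu(0)\rangle=\kappa\left[\frac{\delta_{\mu\nu}}{x^2}\,[x,0]^{ab}
+\frac{\sigma}{2}f^{abc}\bar F^c_{\mu\nu}\log x^2\right],
\end{equation}
where $[x,0]$ is a straight Wilson line. Yang-Mills theory has $\sigma=1$, so
$c=(\sigma-1)/4$. In App.~\ref{app:sigma} we find
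\begin{equation}\label{eq:sigmares}
\sigma-1=\frac{\ep_*}{2(1-\ep_*)}\,\frac{\nB-\nF}{\nB+2(1-\ep_*)\nF}
=\frac{a}{12}\,(\nB-\nF)+\order{a^2},
\end{equation}
where the last step uses $\ep_*=a(\nB+2\nF)/6+\dots$. The difference vanishes for supersymmetric
matter, as expected. Eq.~(\ref{eq:dX}) now gives
$X=4\pi^2\cf\ca\ac^2\,[1+\frac43(\sigma-1)]$ in this limit, so that
\begin{equation}\label{eq:etaBF}
\eta_{\rm B}=-\eta_{\rm F}=\tfrac19 .
\end{equation}

\subsection{The gluonic term}\label{sec:gluonic}

A single theory is enough to fix $\eta_{\rm A}$. We choose ${\cal N}=4$ super Yang-Mills theory, for
which $\ep_*=0$. By Eq.~(\ref{eq:ansatz}) the planar limit suffices, and we set $h=2\ca a$. Let
$W(\zeta)$ be the circular loop of radius $r$ with exponent $\oint(iA+\zeta\phi\,\de s)$, where
$\phi$ is one of the scalars. We need the ordinary loop $W(0)$. The coupling $\zeta$ runs, with fixed
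points at $\zeta=0$ and $\zeta=\pm1$, where $\phi$ has dimension $1+\gamma_\phi$. We use the
following published results:
\begin{align}
\log W(1)&=\pi^2h-\frac{\pi^4}{6}h^2+\frac{\pi^6}{18}h^3+\dots
&&\text{\cite{ESZ,DG}},\label{eq:W1}\\
\gc&=h-\frac{\pi^2}{6}h^2+\frac{11\pi^4}{180}h^3+\dots&&\text{\cite{KLOV}},\label{eq:cusp4}\\
\gamma_\phi(0)&=-h+h^2+\dots,\qquad\gamma_\phi(1)=2h-4h^2+\dots&&\text{\cite{BGT2,GGJ}}.
\end{align}

At three loops $\log W(\zeta)$ is a cubic polynomial in $\zeta^2$. It is stationary at $\zeta=1$,
because the one-point function of $\phi$ vanishes at a fixed point. With the two-loop term of
Ref.~\cite{BGT1}, we can write it as in Ref.~\cite{BGT2}:
\begin{equation}\label{eq:Wzeta}
\log\frac{W(\zeta)}{W(1)}=\frac{\pi^2}{2}h^2(1-\zeta^2)^2\left[1+h\,(w_2+w_3\zeta^2)\right].
\end{equation}
To our knowledge $w_2$ has not been computed. We fix it from the second derivatives at the two fixed
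points, which are integrated two-point functions of $\phi$.

At a fixed point the two-point function is $K/(s^2(\mu s)^{2\gamma_\phi})$, where $s$ is the chord
length. Integrating over the circle,
\begin{equation}
\partial_\zeta^2\log W=\frac{4\pi^2K}{(\mu r)^{2\gamma_\phi}}\,
\frac{\Gamma(-1-2\gamma_\phi)}{\Gamma^2(-\gamma_\phi)}
=\frac{2\pi^2K\gamma_\phi}{1+2\gamma_\phi}\,(\mu r)^{-2\gamma_\phi}
\left[1+\order{\gamma_\phi^2}\right].
\end{equation}
The normalisation is computed in App.~\ref{app:K}:
\begin{equation}\label{eq:K}
K(\zeta)=h\left[1+h\left(2-4\zeta^2-\frac{\pi^2}{3}\right)\right].
\end{equation}
Comparison with Eq.~(\ref{eq:Wzeta}) reproduces its two-loop coefficient. At the next order,
$\zeta=1$ and $\zeta=0$ give respectively
\begin{equation}
w_2+w_3=-8-\frac{\pi^2}{3}-4\log\mu r,\qquad
w_2-\frac{w_3}{2}=3-\frac{\pi^2}{3}+2\log\mu r .
\end{equation}
Hence
\begin{equation}\label{eq:w}
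w_2=-\frac{2+\pi^2}{3},\qquad w_3=-\frac{22}{3}-4\log\mu r .
\end{equation}
The scale cancels in $w_2$, as it must. Combining Eqs.~(\ref{eq:W1}), (\ref{eq:cusp4}),
(\ref{eq:Wzeta}) and~(\ref{eq:w}), we find
\begin{equation}
X_{{\cal N}=4}=\frac{\pi^2}{2}\,\gc^2\left[1-\left(\tfrac23+\zeta_4\right)\gc\right]
=4\pi^2\cf\ca\ac^2\left[1-\left(\tfrac43+2\zeta_4\right)\ca\ac\right].
\end{equation}
The leading term agrees with the direct calculation in Eq.~(\ref{eq:r2}). This is a non-trivial test
of Eq.~(\ref{eq:master}). Since $\nB-\nF=-2\ca$ in this theory, Eq.~(\ref{eq:etaBF}) gives
$\eta_{\rm A}=-\frac{10}{9}-2\zeta_4$. In QCD, therefore,
\begin{equation}\label{eq:XQCD}
\log W=\pi^2\gc+4\pi^2\cf\ca\ac^2\left\{1-\ac\left[\left(\tfrac{10}{9}+2\zeta_4\right)\ca
+\tfrac49\tf n_l\right]\right\}+\order{\ac^4}.
\end{equation}

\section{Three-loop results and all-order matching}\label{sec:results}

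We insert $\ac=a(1+k_1a+\dots)$ in Eq.~(\ref{eq:XQCD}), and use Eqs.~(\ref{eq:back})
and~(\ref{eq:r2}). In four dimensions we obtain our main result,
\begin{equation}\label{eq:main}
\SD\!\left(\frac m{\bar N},\mu\right)=\Ssh\!\left(\frac m{\bar N},\mu\right)
\exp\left[r_2\,a^2\!\left(\frac m{\bar N}\right)+r_3\,a^3\!\left(\frac m{\bar N}\right)
+\order{a^4}\right],
\end{equation}
with $r_2=4\pi^2\cf\ca$ and
\begin{equation}\label{eq:r3}
\boxed{\;r_3=4\pi^2\cf\ca\left[\ca\left(-\frac89-4\zeta_2+\frac{22}{3}\zeta_3-2\zeta_4\right)
+\tf n_l\left(\frac49-\frac83\zeta_3\right)\right].\;}
\end{equation}
For $N_c=3$ and $n_l=4$ the exponent is $\as^2\,(1-0.635\,\as)$, with $\as$ at the soft scale.

At $\mu=\mu_s$, write $\Ssh=1+s_1a+s_2a^2+s_3a^3$. Here $s_1=-5\zeta_2\cf$, while $s_2$ and $s_3$ are
the Laplace transforms of the results of Refs.~\cite{BN,BLSsoft}. The corresponding constants of
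$\SD$ are
\begin{equation}
s_1,\qquad s_2+r_2,\qquad s_3+r_3+s_1r_2 .
\end{equation}
The anomalous dimensions of the two functions are the same.

We can now resum Eq.~(\ref{eq:fact}). Each function $\Phi={\cal H},J,B,\SD$ is computed at its own
scale $\mu_\Phi$ and evolved to $\mu=m$:
\begin{equation}
\Phi^{\rm res}=\Phi(\mu_\Phi)\exp\int_{\mu_\Phi}^m\frac{\de\mu}{\mu}
\left[c_\Phi\,\gc\log\frac{\mu}{\mu_\Phi}+\gamma_\Phi\right].
\end{equation}
The $\gamma_\Phi$ are the three-loop non-cusp anomalous dimensions of
Refs.~\cite{GK,BLSjet,Clavero,BLSsoft}. The other parameters are
\begin{center}
\begin{tabular}{c|cccc}
$\Phi$&${\cal H}$&$J$&$B$&$\SD$\\ \hline
$\mu_\Phi$&$q$&$q/\sqrt{\bar N}$&$q^2/(m\bar N)$&$m/\bar N$\\
$c_\Phi$&$-4$&$4$&$2$&$-2$\\
active flavours&5&5&4&4
\end{tabular}
\end{center}
As in Ref.~\cite{GMR}, the moments to be inverted depend on the region:
\begin{equation}\label{eq:final}
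\widetilde\Gamma(N,\xi)={\cal H}^{\rm res}\,M\,\SD^{\rm res}\times
\begin{cases}
J^{\rm res}\,\Delta_<(\bar N\xi),&1-x>\xi,\\[1mm]
\bar M\,B^{\rm res}\,\Delta_>(\bar N\xi),&1-x<\xi .
\end{cases}
\end{equation}
The ratios $\Delta_<=J_m/J$ and $\Delta_>=J_m/(\bar MB)$ do not depend on $\mu$, and are taken at two
loops from Ref.~\cite{HLS}. By Eq.~(\ref{eq:limits}) they tend to one away from the transition.

The accuracy of Eq.~(\ref{eq:final}) follows from the list of ingredients in Sect.~\ref{sec:fact}.
\begin{itemize}
\item For $\bar N\xi\gg1$, every factor is now known at three loops, because $M_0$ appears only in
the product $M_0\bar M_0$. The accuracy is N$^3$LL$'$ in both mass and soft logarithms. Expanding to
$\order{\as^3}$ gives all endpoint-singular terms of the massive scheme at small $\xi$, including the
coefficient of $\delta(1-x)$.
\item For $\bar N\xi\ll1$, the same holds except for the contribution of closed $b$ loops to $M_0$ at
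three loops. This is an overall factor $1+\order{\as^3(m)}$, independent of $N$ and $q$. Up to this
constant, $M\SD$ is the large-$N$ limit of the three-loop perturbative fragmentation function.
\item For $\bar N\xi\sim1$ the accuracy is N$^3$LL, since $J_m$ is known only at two loops. At
$\bar N\xi=1$ the two branches differ by $\order{\as^3}$, whereas the discontinuity in
Ref.~\cite{GMR} is $\order{\as}$.
\end{itemize}
Terms suppressed by $1/N$ or by $\xi$ can be restored at NLL through the subtracted factors of
Ref.~\cite{GMR}. We do not improve on them.

Finally, we translate Eq.~(\ref{eq:main}) into the language of Ref.~\cite{GMR}. There, soft radiation
that is not collinearly enhanced contributes $-\int_{1/\bar N}^1(\de z/z)\,H(\as(z^2m^2))$ to the
exponent. Let $H^{\rm dec}$ be the analogous function for heavy-quark decays. Differentiating the
exponent of Eq.~(\ref{eq:main}), we obtain
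\begin{equation}
H-H^{\rm dec}=-4\beta_0r_2\,a^3-\left(4\beta_1r_2+6\beta_0r_3\right)a^4+\order{a^5}.
\end{equation}
The two functions agree through two loops. Our result fixes their difference through four.

\section{Extension to other processes}\label{sec:other}

The function $\SD$ does not depend on the hard process. Eq.~(\ref{eq:final}) applies to $e^+e^-$
annihilation once ${\cal H}$ is replaced by the vector form factor. In $t\to bW$ with a measured $b$
quark, the fragmentation function again carries one factor of $\SD$. In boosted top-quark production
at hadron colliders there is one factor for each measured quark~\cite{FPY,FMPY}, with $n_l=5$. In all
these cases the three-loop boundary term is given by Eq.~(\ref{eq:main}).

Our derivation used the colour representation of the Wilson lines only through the factor $\cf$ in
the exponent. Through three loops, Eq.~(\ref{eq:r3}) therefore holds for a heavy particle in any
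representation, after replacing $\cf$ by the appropriate Casimir.

\section{Conclusions and outlook}\label{sec:concl}

We have determined the soft fragmentation function of a heavy quark at three loops. At the conformal
point, moving the heavy quark from the initial to the final state multiplies the soft function by
the circular Wilson loop and by $e^{-\pi^2\gc}$. This explains the known two-loop difference from the
shape function. It also reduces the three-loop problem to lower-order calculations and to known
results in ${\cal N}=4$ super Yang-Mills theory. With this ingredient, the consistent resummation of
mass and soft logarithms extends from NLL$'$ to the accuracy described in Sect.~\ref{sec:results}.

We have tested the all-order relation against a direct calculation at two loops, and several
intermediate steps of the three-loop derivation are checked in the appendices. We have not computed
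$r_3$ from three-loop diagrams, and such a calculation would be a valuable independent test.
Two ingredients are still missing for N$^3$LL$'$ accuracy at every value of $\bar N\xi$: the
three-loop massive jet function, and the $b$-loop part of $M_0$, which would follow from it. Power
corrections, hadronisation and numerical studies are outside the scope of this paper.

\appendix

\section{The two-loop ratio in $d$ dimensions}\label{app:twoloop}

Double-real contributions cancel in $R$ and purely virtual ones are scaleless, so we only need the
one-loop soft current. It is known for massive lines~\cite{BCM}. We derive a representation that
makes the crossing explicit.

We work in Euclidean space, with lines along $e_1$ ($e_1^2=0$) and $e_2$ ($e_2^2=1$). The emitted
gluon is a background field $A\propto e^{-k\cdot x}$ with $k^2=0$, and we set $k_i=k\cdot e_i$. To
first order in $A$, the propagator in background Feynman gauge is~\cite{BB}
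\begin{equation}
g^2\left\{\delta_{\mu\nu}\,D_0\,[x,y]
-2i\,D_1\int_0^1\de\alpha\,F_{\mu\nu}\big(\alpha x+(1-\alpha)y\big)\right\},
\end{equation}
with $F$ in the adjoint representation and
\begin{equation}
D_0=\frac{\Gamma(1-\ep)}{4\pi^{2-\ep}}\left[(x-y)^2\right]^{\ep-1},\qquad
D_1=\frac{\Gamma(-\ep)}{16\pi^{2-\ep}}\left[(x-y)^2\right]^{\ep}.
\end{equation}
Only the exchange between $y=se_1$ and $x=te_2$ is not scaleless. The first term gives $-\ca/2$ times
the flux through the triangle $(y,0,x)$. The tree-level current is the flux through the whole wedge.
The ratio of the one-loop to the tree-level current is therefore
\begin{align}
f=-g^2\ca k_1k_2\int_0^\infty\de s\,\de t\,\bigg\{&\frac{e_1\cdot e_2}{2}\,st\,D_0
\int_{\alpha+\beta<1}\de\alpha\,\de\beta\,e^{-\alpha tk_2-\beta sk_1}\nonumber\\
&+D_1\int_0^1\de\alpha\,e^{-\alpha tk_2-(1-\alpha)sk_1}\bigg\}.
\end{align}
Here $(x-y)^2=t(t+ws)$, with $w=-2e_1\cdot e_2$. We use a Mellin-Barnes representation for the
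exponential containing $k_1$, after which all integrals are of Euler type. The two terms are in the
ratio $p:2\ep$, where $p$ is the Mellin-Barnes variable. With $u=k_1/(wk_2)$ their sum is
\begin{equation}\label{eq:MB}
f=-\frac{g^2\ca}{16\pi^2}\frac{(\pi/k_2^2)^\ep}{\Gamma(1-2\ep)}\int\frac{\de p}{2\pi i}\,u^p\,
\Gamma^2(p)\,\Gamma(1-p)\,\Gamma(-p-\ep)\,\Gamma(1-p-2\ep)\,\Gamma(1+p+2\ep),
\end{equation}
for $0<\operatorname{Re}p<-\ep$. The pole at $p=-\ep$ reproduces the massless current of
Ref.~\cite{CG}.

In Minkowski space we define $\omega=v\cdot k$ and $2\omega z=n\cdot k/n\cdot v$, so that $0<z<1$.
Each of $k_1$, $k_2$ and $w$ acquires a phase $e^{-i\pi}$ when both of its vectors are outgoing:
\begin{equation}
\Ssh:\quad k_2=\omega,\;\;u=ze^{-i\pi};\qquad\quad
\SD:\quad k_2=\omega e^{-i\pi},\;\;u=ze^{i\pi}.
\end{equation}
The difference of the real parts inserts in Eq.~(\ref{eq:MB}) the factor
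\begin{equation}
\cos\pi(p+2\ep)-\cos\pi p=-2\sin\pi\ep\,\sin\pi(p+\ep).
\end{equation}
This turns $\Gamma(-p-\ep)$ into $2\pi\sin\pi\ep/\Gamma(1+p+\ep)$, and the contour can be moved to
$\operatorname{Re}p=\frac12$.

We integrate twice this difference against the one-gluon weight
\begin{equation}
\frac{g^2\cf\,\pi^\ep}{4\pi^2\,\Gamma(1-\ep)}\,\frac{\de\omega}{\omega^{1+2\ep}}\,
\frac{\de z\,(1-z)^{1-\ep}}{z^{1+\ep}}\,e^{-2\nu\omega z}.
\end{equation}
At $\mu=\mu_s$ the result is
\begin{align}
r_2(\ep)&=4\pi^2\cf\ca\,\frac{\sin\pi\ep}{\pi\ep}\,
\frac{e^{-2\gamma_{\rm E}\ep}\,\Gamma(1-4\ep)}{\Gamma(1-2\ep)}\,(1-\ep)\,I(\ep),\label{eq:r2exact}\\
I(\ep)&=\int\frac{\de p}{2\pi i}\,
\frac{\Gamma^2(p)\,\Gamma(1-p)\,\Gamma(1-p-2\ep)\,\Gamma(p+3\ep)}{\Gamma(1+p+\ep)\,(1+p+2\ep)} .
\end{align}
The two fractions in Eq.~(\ref{eq:r2exact}) are $1+\order{\ep^2}$. To expand $I$ we use
\begin{equation}
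\langle\varphi\rangle\equiv\int\frac{\de p}{2\pi i}\,\frac{\pi^2}{\sin^2\pi p}\,\varphi(p)
=-\sum_{j\ge1}\varphi'(j).
\end{equation}
This gives $I(0)=\langle1/(p(p+1))\rangle=1$. Integrating the cotangent by parts,
\begin{equation}
I'(0)=-\left\langle\frac{1}{p(p+1)}\left[2\pi\cot\pi p+\frac1p+\frac{2}{p+1}\right]\right\rangle
=-\left\langle\frac{1}{p(p+1)^2}\right\rangle=2\zeta_3-3 .
\end{equation}
Eq.~(\ref{eq:r2}) follows.

\section{The gluon propagator in a constant field}\label{app:sigma}

Let $D_\mu=\partial_\mu-iA_\mu$ and ${\cal G}=(-D^2)^{-1}$. After squaring the Dirac operator, each
fermionic state contributes to the effective action minus the determinant of a real scalar, plus
the spin term
\begin{equation}\label{eq:spin}
\hat S=\tfrac18\Tr({\cal G}F_{\mu\nu}{\cal G}F_{\mu\nu})
+\tfrac i6\Tr({\cal G}F_{\mu\nu}{\cal G}F_{\nu\rho}{\cal G}F_{\rho\mu})+\order{F^4}.
\end{equation}
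Through cubic order, the real scalar is given by the same expression with weights in the
Feynman-parameter integrals~\cite{worldline}. The weights are $(1-2\alpha)^2$ for the first term and
$-(1-2\alpha_1)(1-2\alpha_2)(1-2\alpha_3)$ for the second. The parameters measure the parts of the
loop between the field strengths. Calling this expression $\hat S_w$, and removing the Dynkin index,
the matter action is $\nF\hat S+(\nB-\nF)\hat S_w$.

With weights $\varpi_2$ and $\varpi_3$, the bubble and the zero-momentum triangle are
\begin{align}
\Pi_2&=\frac{\Gamma(\ep)}{(4\pi)^{d/2}}\int_0^1\de\alpha\,\varpi_2
\left[\alpha(1-\alpha)p^2\right]^{-\ep},\nonumber\\
\Pi_3&=\frac{\Gamma(1+\ep)}{(4\pi)^{d/2}}\int\de^3\alpha\,\delta\Big(1-\sum_i\alpha_i\Big)\,\varpi_3
\left[\alpha_1(1-\alpha_1)p^2\right]^{-1-\ep}.
\end{align}
By gauge invariance, the first term of Eq.~(\ref{eq:spin}) equals
$\frac18F^a_{\mu\nu}\Pi_2(-D^2)F^a_{\mu\nu}$, up to terms of the form
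$F_{\mu\nu}(p_1)F_{\mu\nu}(p_2)\,p_1^\alpha p_2^\beta F_{\alpha\beta}(p_3)$. These vanish when any of
the three fields is constant. We take $\ep<0$, so that $\Pi_2(0)=0$, and continue in $\ep$ at the
end.

We expand to second order in a covariantly transverse field $\hat A$ and to first order in the
constant field $\bar F$. Let $Z=f^{abc}\bar F^c_{\mu\nu}\hat A^a_\mu\hat A^b_\nu$. Using
$[D_\mu,D_\nu]=-i\bar F_{\mu\nu}$, the two terms of Eq.~(\ref{eq:spin}) give
\begin{equation}
\frac{\Pi_2}{4}\left[\hat A(-D^2)\hat A+Z\right]-\frac{p^2\Pi_3}{4}\,Z .
\end{equation}
The kernel is thus proportional to
\begin{equation}
(-D^2)^{-\ep}\left(-D^2\delta_{\mu\nu}+2i\varrho\,\bar F_{\mu\nu}\right),\qquad
\varrho=\frac12\left(1-\frac{p^2\Pi_3}{\Pi_2}\right).
\end{equation}
Terms that involve the longitudinal part of $\hat A$ only add gradients to the propagator. The
Fourier transforms of $(p^2)^{\ep-1}$ and $(p^2)^{\ep-2}$ are in the ratio
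$x^{-2}:-\log x^2/(4(1-\ep))$. Inverting the kernel, we obtain Eq.~(\ref{eq:sigma}) with
$\sigma=\varrho/(1-\ep)$. Yang-Mills theory corresponds to $\ep=0$ and $\varrho=1$.

Without weights, $p^2\Pi_3/\Pi_2=-(1-2\ep)$, so that $\sigma=1$. With weights, $\Pi_2$ is reduced by
a factor $3-2\ep$. The integral of $\varpi_3$ at fixed $\beta=1-\alpha_1$ is
$\beta(1-2\beta)(1-2\beta+\frac23\beta^2)$. This gives $p^2\Pi_3/\Pi_2=-(1-\ep)$, so that
$\sigma-1=\ep/(2(1-\ep))$. The weighted part makes up a fraction
$(\nB-\nF)/(\nB+2(1-\ep)\nF)$ of the total $\Pi_2$, and Eq.~(\ref{eq:sigmares}) follows.

The relation between Eqs.~(\ref{eq:dX}) and~(\ref{eq:far}) can be checked in an explicit example.
A conformal $\tr F^3$ vertex in six dimensions generates
$\delta G=\int\de^6x\,F^{(1)}_{\mu\nu}F^{(2)}_{\nu\rho}F^{(3)}_{\rho\mu}$, with
$F^{(i)}=\de[\de x_i\cdot\de x/(x-x_i)^2]$. The limit $x_3\to\infty$ gives $c=-\pi^3$. This
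$\delta G$ vanishes when the three tangent vectors are parallel. It therefore leaves the potential
between static lines unchanged, and its integral over a circle should be $8\pi^2c/3$.

To verify this, we map the circle to a line, with infinity going to a point $x_0$. The ordered
integral at fixed $x$ is then $-\pi^2|\vec n|^2/(2r^4)$. Here $r$ is the distance from the line, and
$\vec n$ is the part of $\nabla\log(x-x_0)^2$ orthogonal to the plane through $x$ and the line.
Since $\int\de^6x\,|\vec n|^2/r^4=16\pi^3/3$, the result is $-8\pi^5/3$, as predicted.

\section{The scalar two-point function on the line}\label{app:K}

On the supersymmetric line, a scalar orthogonal to $\phi$ has the two-point function
$h(1-\pi^2h/3+\dots)/s^2$. The coefficient is twice the Bremsstrahlung function~\cite{CHMS}. At order
$h^2$, the two-point function of $\phi$ at generic $\zeta$ differs from it only through diagrams with
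two free scalar propagators. By exponentiation only crossed diagrams contribute, with a minus sign.

We take the propagator to be $h\,|s|^{-2+2\ep}$, which defines our scale $\mu=1$, and place the
insertions at $0$ and $1$. If the two insertions are contracted with each other, the crossing
propagator gives
\begin{equation}
I_1=2\int_0^1\de s\int_1^\infty\de s'\,(s'-s)^{-2+2\ep}=\frac1\ep+2+\order{\ep}.
\end{equation}
If each of them is contracted with the line, we have
\begin{equation}
I_2=\int_{\rm crossed}\de s\,\de s'\,|s|^{-2+2\ep}\,|s'-1|^{-2+2\ep}=\frac2\ep+2+\order{\ep}.
\end{equation}
The regions $s<s'<0$ and $1<s<s'$ contribute $1/(2\ep)$ each. The region $0<s'<s<1$ contributes
$1/\ep+1$, and the region $s'<0$, $s>1$ contributes $1$. The bare two-point function is
\begin{equation}
\frac{1}{s^2}\left\{h\,s^{2\ep}+h^2s^{4\ep}\left[-\frac{\pi^2}{3}+(1-\zeta^2)I_1-\zeta^2I_2\right]
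\right\}.
\end{equation}
Minimal subtraction gives the known one-loop value $\gamma_\phi=-h(1-3\zeta^2)$, and
Eq.~(\ref{eq:K}).

As a check, $w_3$ can be obtained from the scalar ladder theory alone, with coupling $y=h\zeta^2$.
On the unit circle the crossed diagram is
\begin{equation}
2\pi\int_0^\pi\de\theta\left[\int_\theta^\pi\de\phi\left(2\sin\frac\phi2\right)^{-2+2\ep}\right]^2
=-\pi^2\left(\tfrac32+8\ep\right)+\order{\ep^2}.
\end{equation}
After renormalisation,
\begin{equation}
\frac{\log W}{\pi^2}=-\ep(1+2\ep)\,y+\left(\tfrac12+6\ep\right)y^2+\tfrac12w_3\,y^3 .
\end{equation}
The two-loop $\beta$ function~\cite{BGT2} has a zero at $y=\ep+\ep^2$, where $W$ must be stationary.
This requires $w_3=-22/3$, in agreement with Eq.~(\ref{eq:w}).

\end{document}
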